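\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Morse}{\mathrm{Morse}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Topological functionals via a Brownian martingale]{Limit theorems for topological functionals of Gaussian fields via a Brownian martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

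\begin{abstract}
McAuley recently proved variance asymptotics, a central limit theorem and an almost sure central limit theorem for the component count, and related topological functionals, of a smooth Gaussian field with integrable covariance. We give a short proof of this theorem in its full generality. Viewing the field as the endpoint of a Brownian motion, we write the functional as an explicit stochastic integral and apply the ergodic theorem to its quadratic variation. The argument needs neither the covariance formula for topological events nor any approximate additivity. It also gives bounds of Gaussian order for all higher moments.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The excursion sets of a smooth Gaussian field are a basic model of random geometry, with applications ranging from cosmology to the study of Laplace eigenfunctions. Some of their statistics, such as the volume, are integrals of a pointwise function of the field, and their fluctuations are well understood. The number of connected components is not of this form: the effect of changing the field near one point can depend on its values arbitrarily far away.

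McAuley \cite[Theorem~2.3]{mca} showed that such \emph{non-local} functionals nevertheless have Gaussian fluctuations when the covariance is integrable. His proof cuts the domain into boxes, shows that the functional is nearly a sum over the boxes, and shows that the summands are nearly independent. The purpose of this paper is to prove the same theorem without these steps, starting from the Kac-Rice formula and textbook facts of Morse theory and stochastic calculus.

\subsection{Related literature}
We mention only the work closest to ours.

\underline{Law of large numbers:} Nazarov and Sodin \cite{ns} used the ergodic theorem to prove that the number of components per unit volume converges.

\underline{Variance asymptotics:} Beliaev, Muirhead and Rivera \cite{bmr} expressed the covariance of two topological events through two-point pivotal measures. Beliaev, McAuley and Muirhead \cite{bmmcov} bounded these measures near the diagonal and deduced the convergence of the normalised variance of the component count.

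\underline{Distributional limits:} The first central limit theorem (CLT) for the component count \cite{bmmclt} follows Penrose \cite{pen} in combining a martingale, stabilisation and the ergodic theorem. Its martingale reveals a white noise box by box, and the proof requires fast polynomial decay of correlations. Resampling of white noise also underlies the recent Berry-Esseen bounds of Cheng, Liu, Shao and Xu \cite{clsx} for the unbounded component, again under fast decay. The integrable case was reached in \cite{mca}, by deriving quasi-association from \cite{bmr,bmmcov} and applying Newman's block argument.

\underline{Stochastic calculus:} Our representation is a formula of Clark-Ocone type \cite{cla,oco} for a discontinuous functional. Combining such a formula with a martingale CLT is a known strategy; see for instance the work of Hu and Nualart \cite{hn} on Brownian local time.

\section{Main results}
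We fix a level $\ell\in\R$, write $\Lambda_R=[-R/2,R/2]^d$, and work throughout under two assumptions.

\begin{assumption}[\textbf{Basic}]
The field $f:\R^d\to\R$, $d\geq2$, is Gaussian, stationary, centred and almost surely $C^4$. Its covariance $K(x)=\E[f(0)f(x)]$ satisfies $K(0)=1$.
\end{assumption}
\begin{assumption}[\textbf{CovDecay-Int}]
We have $\int_{\R^d}\sup_{|y-x|\leq1}|K(y)|\,dx<\infty$.
\end{assumption}

These are among the hypotheses of \cite[Theorem~2.3]{mca}. They imply that $f$ has a continuous spectral density. Hence $f$ is ergodic (by the Fomin-Grenander-Maruyama theorem, see \cite{ns}), and
\begin{equation}\label{e:nd}
\text{finitely many distinct variables $\partial^\alpha f(x)$ always form a non-degenerate vector.}
\end{equation}
Indeed, a non-zero exponential polynomial cannot vanish on the open set where the spectral density is positive.

\subsection{Limit theorems for topological functionals}
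A \emph{cube} is a translate of $\Lambda_R$ with $R\geq1$.

\begin{definition}
Let $\varphi$ be a bounded function of compact sets which is invariant under compactly supported isotopies of $\R^d$. The corresponding \emph{bounded excursion-set functional} is $\Phi(\Lambda,g)=\sum_E\varphi(E)$, where $E$ runs over the components of $\{g\geq\ell\}$ lying in the interior of the cube $\Lambda$. Summing instead over components of $\{g=\ell\}$ gives a \emph{bounded level-set functional}.
\end{definition}

From now on $\Phi(\Lambda,g)$ is a functional of either kind, or the Euler characteristic of $\{g\geq\ell\}\cap\Lambda$. We put $\Phi_R=\Phi(\Lambda_R,f)$ and $\widetilde\Phi_R=R^{-d/2}(\Phi_R-\E[\Phi_R])$, and let $Z$ be a standard normal variable.

\begin{theorem}[{\cite[Theorem~2.3]{mca}}]\label{t:main}
The following hold as $R\to\infty$.
\begin{enumerate}
\item (Variance asymptotics) With the notation of Section~\ref{s:pivotal},
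\[
\frac{\Var[\Phi_R]}{R^d}\longrightarrow\sigma^2:=\int_{\R^d}K(x)\int_0^1\mu^t_{x,0}(d_x\Phi_\infty\,d_0^t\Phi_\infty)\,dt\,dx.
\]
\item (Distributional CLT) $\widetilde\Phi_R$ converges in law to $\sigma Z$.
\item (Almost sure CLT) If $F:\R\to\R$ is Lipschitz then, with probability one,
\[
\frac1{\log R}\int_1^RF(\widetilde\Phi_r)\,\frac{dr}r\longrightarrow\E[F(\sigma Z)].
\]
\end{enumerate}
\end{theorem}

The method also gives the following with little extra work.

\begin{theorem}[Centred moment bounds]\label{t:moments}
If $f$ is moreover $C^\infty$, then $\sup_{R\geq1}\E[\widetilde\Phi_R^{2n}]<\infty$ for each $n\in\N$.
\end{theorem}

This implies all four cases of \cite[Theorem~2.4]{mca}. That result assumes faster covariance decay, and for excursion/level-set functionals it loses an unbounded factor even under arm decay assumptions.

\subsection{Method of proof}
There are two main steps.

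\underline{Martingale representation:} Realise $f$ as $B_1$, where $(B_t)$ is a Brownian motion whose values are smooth fields. As the field evolves, $\Phi$ changes only when a critical value crosses $\ell$. Let $u_t(x)$ be the intensity, given $B_t$, of critical points of $f$ at position $x$ and level $\ell$, weighted by their effect on $\Phi$. We show that $\Phi_R-\E[\Phi_R]$ is the final value of a continuous martingale with quadratic variation
\[
\int_0^1\iint K(x-y)\,u_t(x)u_t(y)\,dx\,dy\,dt.
\]
By the Cameron-Martin theorem, this amounts to computing how $\E[\Phi_R]$ responds to a deterministic shift of the field. The first moment Kac-Rice formula does exactly that.

\underline{Ergodic averaging:} Away from the boundary, $u_t$ is close to a stationary field. The quadratic variation divided by $R^d$ is therefore nearly an ergodic average, and it converges to $\sigma^2$. This gives the variance asymptotics and the CLT together, since a continuous martingale needs no Lindeberg condition.

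\subsection{Discussion}
The overall scheme is that of \cite{pen,bmmclt}; what is new is the use of the Brownian filtration, in which the martingale is explicit. In comparison with \cite{mca}, the proof of Theorem~\ref{t:main} dispenses with the three-scale decomposition, the additivity estimate, Newman's argument and the higher moments of the number of critical points. It also takes no probabilistic input from \cite{bmr,bmmcov}. Indeed the covariance formula for cubes comes out of it, as an instance of It\^o's isometry.

Topological derivatives, pivotal measures and stabilisation are ideas from \cite{bmr,bmmcov,mca}. Versions of Lemmas~\ref{l:derivative}, \ref{l:stable}, \ref{l:morse} and~\ref{l:twopoint} appear there, and we include short proofs. We do not revisit the other results of \cite{mca}: the law of large numbers, the quantitative CLT, the law of the iterated logarithm and the volume of the unbounded component.

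\section{Topological derivatives and pivotal measures}\label{s:pivotal}
This section defines the terms in the formula for $\sigma^2$ and computes the effect of a shift of the field on the mean of a functional. Constants $C,c>0$ may change from line to line, but never depend on the cube or on $t$.

\subsection{Topological derivatives}
Let $\F$ be the set of open faces of all dimensions, or \emph{strata}, of a cube $\Lambda$. We write $\int_\F dx$ for the sum of the Lebesgue integrals over the strata, with unit mass at each vertex. For $x$ in a stratum $S$ of dimension $k$, set
\[
J_xg=(g(x)-\ell,\nabla_Sg(x))\in\R^{k+1}\qquad\text{and}\qquad\Delta_xg=|\det\nabla_S^2g(x)|,
\]
where derivatives are taken along $S$, and $\Delta_xg=1$ if $k=0$.

A $C^2$ function $g$ is \emph{regular} if $J_yg\neq0$ for all $y\in\Lambda$. This condition is open in $C^1(\Lambda)$. A $C^4$ function $g$ belongs to $\Morse_x(\Lambda)$ if $x$ is the only zero of $y\mapsto J_yg$ in $\Lambda$, if $\Delta_xg\neq0$, and if $\partial_jg(x)\neq0$ for each coordinate direction normal to $S$. We define $\Morse_x(\R^d)$ in the same way, treating $\R^d$ as a single stratum.

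We use three classical facts. For the first two see \cite[Part~I]{gm} and \cite[Chapter~9]{at}, and for the third see \cite{mil}.
\begin{itemize}
\item[(T1)] If every function on the segment from $g_0$ to $g_1$ is regular, then a stratum-preserving isotopy of $\Lambda$ carries the excursion and level sets of $g_0$ in $\Lambda$ to those of $g_1$.
\item[(T2)] If $g\in\Morse_x(\Lambda)$, the Euler characteristic of $\{g+s\geq\ell\}\cap\Lambda$ jumps by $0$ or $\pm1$ as $s$ increases through $0$. For interior $x$ the jump is $\sgn\det(-\nabla^2g(x))$.
\item[(T3)] A subset of $\R^d$ defined by at most $m$ non-strict polynomial inequalities of degree at most $m$ has at most $C(d,m)$ components.
\end{itemize}

By a \emph{topological functional on $\Lambda$} we mean a real function $\Psi$ on the regular functions which is constant along each segment of regular functions. It is then locally constant, and so Borel. By (T1), $\Phi(\Lambda,\cdot)$ is an example.

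\begin{lemma}\label{l:derivative}
Let $\Psi$ be a topological functional, $g\in\Morse_x(\Lambda)$, and $h\in C^2$ with $h(x)>0$. Then $g+\epsilon h$ is regular for all small $\epsilon\neq0$, and the limits $\Psi^\pm(g)=\lim_{\epsilon\searrow0}\Psi(g\pm\epsilon h)$ do not depend on $h$.
\end{lemma}
\begin{proof}
Suppose that $J_y(g+\epsilon h)=0$ with $\epsilon$ small. By compactness $y$ is close to $x$, and the condition on normal derivatives forces $y$ into the stratum of $x$. Since $\Delta_xg\neq0$, we have $|y-x|=O(|\epsilon|)$. Hence
\[
0=g(y)-\ell+\epsilon h(y)=\epsilon h(x)+O(\epsilon^2),
\]
so $\epsilon=0$. The argument is uniform over any segment in the convex set $\{h:h(x)>0\}$, which gives the second claim.
\end{proof}

The \emph{topological derivative} is $d_x\Psi(g)=\Psi^+(g)-\Psi^-(g)$ for $g\in\Morse_x(\Lambda)$, and zero for other $g$. Taking $h$ to be a bump function recovers the definition in \cite{mca}, while taking $h=1$ shows that $d_x\Psi(g)$ is Borel in $(x,g)$. We call $\Psi$ \emph{Lipschitz} if $\|\Psi\|_\Lip:=\sup_{x,g}|d_x\Psi(g)|$ is finite. Clearly $\|F\circ\Psi\|_\Lip\leq\|F\|_\Lip\|\Psi\|_\Lip$ for Lipschitz $F:\R\to\R$.

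\begin{lemma}[Boundedness and stabilisation]\label{l:stable}
We have $\|\Phi(\Lambda,\cdot)\|_\Lip\leq C$. Moreover, for each $g\in\Morse_x(\R^d)$ there are numbers $r$ and $d_x\Phi_\infty(g)$ such that $d_x\Phi(\Lambda,g)=d_x\Phi_\infty(g)$ whenever $\Lambda\supset x+\Lambda_r$ and $g\in\Morse_x(\Lambda)$.
\end{lemma}
\begin{proof}
For the Euler characteristic this is (T2). In the other cases, let $g\in\Morse_x(\Lambda)$. Choose affine coordinates $y=(y',y'')\in\R^k\times\R^{d-k}$ centred at $x$ in which $\Lambda$ is locally $\{y''\geq0\}$. Write $g(y)=g(y',0)+\sum_{j>k}y_ja_j(y)$, where $a_j\in C^3$ and $a_j(0)\neq0$. Applying the Morse lemma to $g(y',0)$ and setting $z_j=y_j|a_j(y)|$ for $j>k$, we obtain a $C^2$ chart $z$ on a neighbourhood of a set $W=\{|z|\leq\rho\}$, in which
\[
g-\ell=\sum_{j\leq k}\pm z_j^2+\sum_{j>k}\pm z_j\qquad\text{and}\qquad\Lambda=\{z_j\geq0\text{ for }j>k\}.
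\]
Let $h=(\rho^2-|z|^2)^3$ on $W$ and $h=0$ elsewhere. For small $\epsilon>0$, let $A^\pm$ be the excursion (or level) set of $g\pm\epsilon h$, and let $\mathcal C^\pm$ be the set of its components which meet $W\cap\Lambda$. By (T3) applied to $A^\pm\cap W\cap\Lambda$, the size of $\mathcal C^\pm$ is bounded in terms of $d$. All other components inside $\Lambda$ are common to $A^+$ and $A^-$, so
\[
d_x\Phi(\Lambda,g)=\sum_{E\in\mathcal C^+,\ E\subset\operatorname{int}\Lambda}\varphi(E)-\sum_{E\in\mathcal C^-,\ E\subset\operatorname{int}\Lambda}\varphi(E).
\]
This proves the bound. If $g\in\Morse_x(\R^d)$, the same $W$, $h$ and $\epsilon$ serve for all cubes with $W\subset\operatorname{int}\Lambda$ and $g\in\Morse_x(\Lambda)$, because $g$ is unchanged outside $W$. It then suffices to take $r$ so large that the interior of $x+\Lambda_r$ contains $W$ and the bounded members of $\mathcal C^\pm$.
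\end{proof}

\subsection{Pivotal measures}
Let $X$ be a Gaussian field, or a jointly Gaussian pair of fields, not necessarily centred. Let $V=V(X)$ be a non-degenerate Gaussian vector which is a continuous affine function of $X$, and let $p_V$ be its density. We abbreviate
\[
\E[G(X)\,\delta(V)]:=\E[G(X)\mid V=0]\,p_V(0),
\]
where the conditional law is given by Gaussian regression. As a function of $G$, this is integration against a finite measure.

\begin{lemma}\label{l:delta}\hfill
\begin{enumerate}
\item If the vector $Y$ is jointly Gaussian with $V$ and $n\geq0$ is an integer, then $\E[|Y|^n\delta(V)]\leq C\,\E[|Y|^n](\det\Cov[V])^{-1/2}$, where $C$ depends only on $n$ and the dimensions.
\item Let $X=X_1+X_2$, where $X_1,X_2$ are independent and Gaussian and $V(X_2)$ is non-degenerate. If $\E[|G(X)|\delta(V)]<\infty$, then
\[
\E\big[\E[G(X)\delta(V)\mid X_1]\big]=\E[G(X)\delta(V)],
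\]
where the inner expression is computed with $X_1$ frozen.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $V=\Cov[V]^{1/2}(\xi-a)$ and $Y=Y_0+L\xi$, where $\xi$ is standard Gaussian and independent of $Y_0$. Then $\E[|Y_0+La|^n]\leq C(1+|a|)^n\E[|Y|^n]$, and the factor $(1+|a|)^n$ is absorbed by the factor $e^{-|a|^2/2}$ in $p_V(0)$.

(2) Both sides define finite measures, so we may assume that $G$ is bounded and continuous. Replace $V$ by $V-v$. Both sides are then continuous in $v$, and both are densities of the measure $\E[G(X);V\in dv]$. Hence they agree at $v=0$.
\end{proof}

We quote two standard results for Gaussian fields $\zeta$, not necessarily centred, which are non-degenerate at each point \cite[Theorems~6.2 and~6.4, Propositions~6.5 and~6.11]{aw}. \emph{Bulinskaya's lemma} states that a $C^1$ field from an open subset of $\R^m$ to $\R^{m+1}$ almost surely has no zero. The \emph{Kac-Rice formula} states that if $\zeta:\R^m\to\R^m$ is $C^2$ and jointly Gaussian with $X$, then
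\begin{equation}\label{e:kr}
\E\Big[\sum_{p\in I:\,\zeta(p)=0}G(p,X)\Big]=\int_I\E\big[G(p,X)\,|\det\nabla\zeta(p)|\,\delta(\zeta(p))\big]\,dp
\end{equation}
for bounded Borel $I$ and $G$. (It is stated in \cite{aw} for compact $I$ and continuous $G$. This is equivalent, as both sides define finite measures in $(p,X)$.)

Call $X$ a \emph{shifted field} if it has the law of $g+bf$ for some deterministic $g\in C^4(\R^d)$ and $b>0$. Its \emph{one-point pivotal measure} is
\[
\pi_x[X](G)=\E\big[G(X)\,\Delta_xX\,\delta(J_xX)\big].
\]
By Lemma~\ref{l:delta}(1), its total mass is at most $C_b(1+|\nabla^2g(x)|)^d$. For $t\in[0,1)$ let $f^t=tf+\sqrt{1-t^2}\widetilde f$, with $\widetilde f$ an independent copy of $f$. The \emph{two-point pivotal measure} is
\[
\mu^t_{x,y}(G)=\E\big[G(f,f^t)\,\Delta_xf\,\Delta_yf^t\,\delta(J_xf,J_yf^t)\big].
\]
In Theorem~\ref{t:main} the stratum is $\R^d$, and $d_x\Phi_\infty\,d_0^t\Phi_\infty$ stands for $d_x\Phi_\infty(f)\,d_0\Phi_\infty(f^t)$.

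\begin{lemma}\label{l:morse}
A shifted field $X$ is almost surely regular on a given cube. If $\Lambda$ is a cube or $\R^d$ and $x\in\Lambda$, then $\pi_x[X]$ is carried by $\Morse_x(\Lambda)$.
\end{lemma}
\begin{proof}
Apply Bulinskaya's lemma to $y\mapsto J_yX$ on each stratum. By \eqref{e:nd}, it still applies on the complement of $x$ after conditioning on $J_xX=0$. The Hessian and the normal derivatives at $x$ also remain non-degenerate Gaussian vectors, which gives the other two conditions.
\end{proof}

The next identity plays the role of Russo's formula. For a change of level, the idea goes back to \cite{bmmnum}.

\begin{lemma}[Shift formula]\label{l:shift}
For a Lipschitz topological functional $\Psi$, a shifted field $X$ and $h\in C^4(\R^d)$,
\[
\E[\Psi(X+h)-\Psi(X)]=\int_0^1\int_\F h(x)\,\pi_x[X+sh](d_x\Psi)\,dx\,ds.
\]
\end{lemma}
\begin{proof}
On the affine hull of each stratum consider $\zeta(x,s)=J_x(X+sh)$. At a zero, the first row of $\nabla\zeta$ is $(0,\dots,0,h(x))$, so $|\det\nabla\zeta|=|h(x)|\Delta_x(X+sh)$. Summing \eqref{e:kr} over the strata gives
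\[
\E\Big[\sum_{(x,s)\in\Lambda\times[0,1]:\,\zeta(x,s)=0}G(x,X+sh)\Big]=\int_0^1\int_\F|h(x)|\,\pi_x[X+sh](G(x,\cdot))\,dx\,ds.
\]
Taking $G=1$ shows that there are almost surely finitely many zeros. Taking $G$ to be an indicator and using Lemma~\ref{l:morse} shows that each zero satisfies $h(x)\neq0$ and $X+sh\in\Morse_x(\Lambda)$. Also $X$ and $X+h$ are almost surely regular. So by Lemma~\ref{l:derivative}, $s\mapsto\Psi(X+sh)$ is a step function which jumps by $\sgn(h(x))\,d_x\Psi(X+sh)$ at each zero. Now take $G$ to be this jump.
\end{proof}

We need only one estimate on the two-point measure.

\begin{lemma}\label{l:twopoint}
If $x,y$ lie in the same stratum $S$ of dimension $k$ and $|x-y|\leq\sqrt d$, then
\[
\mu^t_{x,y}(1)\leq C(1-t)^{-1/2}\big(1-t+|x-y|^2\big)^{-k/2}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:delta}(1), it is enough to bound $\det\Cov[J_xf,\nabla_Sf^t(y),f^t(y)]$ from below. This determinant is the product of three factors, obtained by conditioning each of the three entries on the preceding ones. The first factor is a positive constant. The third is at least $\Var[f^t(y)\mid f,\nabla\widetilde f(y)]\geq c(1-t)$.

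For the second, let $k\geq1$, write $y=x+re$ with $r\geq0$ and $|e|=1$, and let $v$ be a unit vector along $S$. Since $\partial_vf(x)$ is determined by $J_xf$,
\[
\Var[\partial_vf^t(y)\mid J_xf]=t^2r^2\,\Var\Big[\int_0^1\partial_e\partial_vf(x+\theta re)\,d\theta\;\Big|\;J_xf\Big]+(1-t^2)\Var[\partial_vf(0)].
\]
The two variances on the right are continuous in $(r,e,v)$, and they are positive by \eqref{e:nd}, including at $r=0$. By compactness, the left side is at least $c(t^2r^2+1-t^2)\geq c'(1-t+r^2)$. Hence the second factor is at least $c(1-t+r^2)^k$.
\end{proof}

\section{Martingale representation}
We now express each Lipschitz topological functional as a stochastic integral.

\underline{Brownian motion:} Let $H\subset C^4(\R^d)$ be the Cameron-Martin space of $f$. It contains the functions $K_x=K(x-\cdot)$, and $\langle h,K_x\rangle=h(x)$ for $h\in H$. Take an orthonormal basis $(e_j)$ of $H$ and independent standard Brownian motions $(\beta_j)$. Then $B_t=\sum_j\beta_j(t)e_j$ is a continuous process in $C^4(\R^d)$ with independent increments, and $B_t-B_s$ has the law of $\sqrt{t-s}\,f$ (see \cite[Chapters~3 and~7]{bog}). We take $f=B_1$. For an adapted $H$-valued process $U$, the integral $\int\langle U_t,dB_t\rangle$ means $\sum_j\int\langle U_t,e_j\rangle\,d\beta_j(t)$. If $\E\int_0^1\|U_t\|_H^2\,dt<\infty$, it is a continuous $L^2$ martingale with quadratic variation $\int\|U_t\|_H^2\,dt$.

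\underline{The integrand:} For $t<1$, conditionally on $B_t$, the field $f$ is a shifted field. We denote its pivotal measure by
\[
\pi^t_x(G)=\E\big[G(f)\,\Delta_xf\,\delta(J_xf)\mid B_t\big].
\]
If $f',f''$ are copies of $f$, independent of each other and of $B$, then $(B_t,B_t)+\sqrt{1-t}\,(f',f'')$ has the law of $(f,f^t)$. So Lemma~\ref{l:delta}(2) gives, for bounded $G$ and $G'$,
\begin{equation}\label{e:product}
\E\big[\pi^t_x(G)\,\pi^t_y(G')\big]=\mu^t_{x,y}\big(G(f)G'(f^t)\big).
\end{equation}
Given a Lipschitz topological functional $\Psi$ on $\Lambda$, define
\[
u_t(x)=\pi^t_x(d_x\Psi),\qquad w_t(x)=\pi^t_x(1),\qquad U_t=\int_\F u_t(x)K_x\,dx\in H.
\]
Note that $|u_t|\leq\|\Psi\|_\Lip w_t$, and that $U_t$ is a Borel function of $(t,B_t)$.

\underline{Integrability:} Let $Q_i=i+[0,1)^d$ for $i\in\Z^d$, and let $\|\cdot\|_p$ denote the $L^p$ norm of a random variable. When $k\geq1$, the bound in Lemma~\ref{l:twopoint} is at most $C(1-t)^{-3/4}|x-y|^{1/2-k}$, which is locally integrable on $S$. By \eqref{e:product}, for every stratum $S$ (including vertices),
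\begin{equation}\label{e:cell}
\Big\|\int_{S\cap Q_i}w_t(x)\,dx\Big\|_2^2\leq C(1-t)^{-3/4}.
\end{equation}
For a finite signed measure $m$, write $K*m=\int K_x\,m(dx)\in H$. The numbers $\kappa_i=\sup_{i+[-1,1]^d}|K|$ are summable by Assumption \textbf{(CovDecay-Int)}, and
\begin{equation}\label{e:schur}
|\langle K*m,K*m'\rangle|\leq\iint|K(x-y)|\,|m|(dx)\,|m'|(dy)\leq\sum_{i,j}\kappa_{i-j}\,|m|(Q_i)\,|m'|(Q_j).
\end{equation}
If the measures are random, the Cauchy-Schwarz inequality then gives
\begin{equation}\label{e:schur2}
\E|\langle K*m,K*m'\rangle|\leq C\sum_i\big\||m|(Q_i)\big\|_2\cdot\sup_j\big\||m'|(Q_j)\big\|_2.
\end{equation}
In particular, if $U'$ is built from a Lipschitz functional $\Psi'$ on any cube, then by \eqref{e:cell}
\begin{equation}\label{e:energy}
\E|\langle U_t,U'_t\rangle|\leq C\,\|\Psi\|_\Lip\|\Psi'\|_\Lip\,\mathrm{Vol}(\Lambda)\,(1-t)^{-3/4}.
\end{equation}

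\begin{theorem}\label{t:rep}
If $\Psi$ is a Lipschitz topological functional, then $\Psi(f)\in L^2$ and
\[
\Psi(f)=\E[\Psi(f)]+\int_0^1\langle U_t,dB_t\rangle.
\]
\end{theorem}
\begin{proof}
The stochastic integral, which we call $M$, exists in $L^2$ by \eqref{e:energy}. Suppose first that $\Psi(f)\in L^2$. Let $(h_t)_{t\in[0,1]}$ be a continuous piecewise linear path in the span of finitely many $e_j$, with $h_0=0$, and let
\[
\mathcal E_t=\exp\Big(\int_0^t\langle\dot h_s,dB_s\rangle-\frac12\int_0^t\|\dot h_s\|_H^2\,ds\Big)=1+\int_0^t\mathcal E_s\langle\dot h_s,dB_s\rangle.
\]
By the Cameron-Martin theorem, weighting by $\mathcal E_t$ shifts $B_t$ by $h_t$. Hence Lemma~\ref{l:delta}(2) gives $\E[\mathcal E_tu_t(x)]=\pi_x[f+h_t](d_x\Psi)$. In the same way $\E[\mathcal E_tw_t(x)]=\pi_x[f+h_t](1)$, which is bounded in $(t,x)$. So by It\^o's isometry, Fubini's theorem, and Lemma~\ref{l:shift} on each linear piece of the path,
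\begin{align*}
\E[\mathcal E_1M]=\int_0^1\E\big[\mathcal E_t\langle U_t,\dot h_t\rangle\big]\,dt&=\int_0^1\int_\F\dot h_t(x)\,\pi_x[f+h_t](d_x\Psi)\,dx\,dt\\
&=\E[\Psi(f+h_1)-\Psi(f)]=\E\big[\mathcal E_1(\Psi(f)-\E[\Psi(f)])\big].
\end{align*}
The variables $\mathcal E_1$ span a dense subspace of $L^2(\sigma(B))$ \cite[Chapter~V, \S3]{ry}, so $M=\Psi(f)-\E[\Psi(f)]$.

It remains to see that $\Psi(f)$ is always in $L^2$. The case just proved applies to the truncations $\Psi_n=(\Psi\wedge n)\vee(-n)$, and $\|\Psi_n\|_\Lip\leq\|\Psi\|_\Lip$. By \eqref{e:energy}, the quantities $\E[(\Psi_n(f)-\Psi_n(\widetilde f))^2]=2\Var[\Psi_n(f)]$ are bounded in $n$. Fatou's lemma gives $\Psi(f)-\Psi(\widetilde f)\in L^2$, and so $\Psi(f)\in L^2$ by independence.
\end{proof}

It\^o's isometry and \eqref{e:energy} now yield
\begin{equation}\label{e:cov}
|\Cov[\Psi(f),\Psi'(f)]|=\Big|\int_0^1\E\langle U_t,U_t'\rangle\,dt\Big|\leq C\,\|\Psi\|_\Lip\|\Psi'\|_\Lip\,\mathrm{Vol}(\Lambda).
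\end{equation}

\section{Limit theorems}
In this section $u^R_t$ and $U^R_t$ denote the processes associated with $\Psi=\Phi(\Lambda_R,\cdot)$. By Theorem~\ref{t:rep}, $\widetilde\Phi_R$ is the value at time $1$ of a continuous martingale, started from zero, with total quadratic variation
\[
\Gamma_R=R^{-d}\int_0^1\|U^R_t\|_H^2\,dt.
\]

\subsection{Variance asymptotics}
Since $\E[\Gamma_R]=R^{-d}\Var[\Phi_R]$, the first part of Theorem~\ref{t:main} is contained in the following statement.

\begin{proposition}\label{p:qv}
The integral defining $\sigma^2$ converges absolutely, and $\Gamma_R\to\sigma^2$ in $L^1$ as $R\to\infty$.
\end{proposition}
\begin{proof}
Fix $t\in(0,1)$. Using the single stratum $\R^d$, set
\[
\hat u_t(x)=\pi^t_x(d_x\Phi_\infty)\qquad\text{and}\qquad\hat U^R_t=\int_{\Lambda_R}\hat u_t(x)K_x\,dx.
\]
The field $\hat u_t$ is a translation-equivariant function of $B_t$, so it is stationary and ergodic. It is dominated by $Cw_t$, and $\E[w_t(0)^2]=\mu^t_{0,0}(1)<\infty$ by Lemma~\ref{l:twopoint}.

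\underline{Stabilisation:} Take any sequence of cubes $\Lambda^{(n)}\supset\Lambda_n$. By Lemmas~\ref{l:stable} and~\ref{l:morse} and bounded convergence, $\pi^t_0(d_0\Phi(\Lambda^{(n)},\cdot))\to\hat u_t(0)$ for every value of $B_t$. The convergence is dominated by $Cw_t(0)$, so it also holds in $L^2$. By stationarity, $\|u^R_t(x)-\hat u_t(x)\|_2$ is therefore bounded for interior points $x$ of $\Lambda_R$, and tends to zero as $\mathrm{dist}(x,\partial\Lambda_R)\to\infty$.

Using \eqref{e:cell} for the boundary strata, we see that $U^R_t-\hat U^R_t=K*m$, where
\[
\sum_i\big\||m|(Q_i)\big\|_2\leq\int_{\Lambda_R}\|u^R_t(x)-\hat u_t(x)\|_2\,dx+O(R^{d-1})=o(R^d).
\]
Hence, by \eqref{e:schur2} and \eqref{e:cell},
\begin{equation}\label{e:replace}
\E\big|\|U^R_t\|_H^2-\|\hat U^R_t\|_H^2\big|=\E\big|\langle U^R_t-\hat U^R_t,U^R_t+\hat U^R_t\rangle\big|=o(R^d).
\end{equation}

\underline{Ergodic averaging:} We have
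\[
R^{-d}\|\hat U^R_t\|_H^2=\int_{\R^d}K(x)\Big(R^{-d}\int_{\Lambda_R\cap(\Lambda_R-x)}\hat u_t(y+x)\hat u_t(y)\,dy\Big)dx.
\]
For each $x$, the term in parentheses has $L^1$ norm at most $\E[\hat u_t(0)^2]$. By the mean ergodic theorem it converges in $L^1$ to $\E[\hat u_t(x)\hat u_t(0)]$. Since $K$ is integrable, \eqref{e:replace} and \eqref{e:product} give
\[
R^{-d}\|U^R_t\|_H^2\overset{L^1}{\longrightarrow}\sigma_t^2:=\int_{\R^d}K(x)\,\mu^t_{x,0}(d_x\Phi_\infty\,d_0^t\Phi_\infty)\,dx.
\]

\underline{Integration in time:} By stationarity, \eqref{e:schur} and \eqref{e:cell},
\[
\int_{\R^d}|K(x)|\,\E|\hat u_t(x)\hat u_t(0)|\,dx=\E\int_{Q_0}\int_{\R^d}|K(x-y)\hat u_t(x)\hat u_t(y)|\,dx\,dy\leq C(1-t)^{-3/4}.
\]
So the integral defining $\sigma^2$ converges absolutely and equals $\int_0^1\sigma_t^2\,dt$. Together with \eqref{e:energy}, this also bounds $\E|R^{-d}\|U^R_t\|_H^2-\sigma_t^2|$ by $C(1-t)^{-3/4}$. Dominated convergence in $t$ finishes the proof.
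\end{proof}

\subsection{Central limit theorems}

\begin{proof}[Proof of Theorem~\ref{t:main} (distributional CLT)]
By the Dambis-Dubins-Schwarz theorem \cite[Chapter~V, \S1]{ry}, $\widetilde\Phi_R=\beta^R(\Gamma_R)$ for a standard Brownian motion $\beta^R$ on an extension of the probability space. By Proposition~\ref{p:qv}, $\Gamma_R\to\sigma^2$ in probability. As $\beta^R$ is continuous and its law does not depend on $R$, it follows that $\beta^R(\Gamma_R)-\beta^R(\sigma^2)\to0$ in probability. Finally, $\beta^R(\sigma^2)$ has the law of $\sigma Z$.
\end{proof}

The almost sure CLT follows from \eqref{e:cov} by the usual second moment argument, as in \cite{ps,mca}.

\begin{proof}[Proof of Theorem~\ref{t:main} (almost sure CLT)]
By taking positive and negative parts, we may assume that $F\geq0$. Put $\xi_s=F(\widetilde\Phi_{e^s})$ for $s\geq0$. This process is jointly measurable because $\Phi(\Lambda_r,f)=\Phi(\Lambda_1,f(r\,\cdot))$. Each $\xi_s$ is a topological functional on $\Lambda_{e^s}$ with Lipschitz norm at most $Ce^{-ds/2}$. Applying \eqref{e:cov} with $\Lambda$ the smaller cube gives
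\[
|\Cov[\xi_s,\xi_{s'}]|\leq Ce^{-d|s-s'|/2}.
\]
Thus $A_T=\int_0^T\xi_s\,ds$ has variance at most $CT$. Since $\widetilde\Phi_R$ is bounded in $L^2$, the distributional CLT gives $\E[\xi_s]\to\E[F(\sigma Z)]$. By Chebyshev's inequality and the Borel-Cantelli lemma, $A_T/T\to\E[F(\sigma Z)]$ almost surely along $T=n^2$. As $A_T$ is non-decreasing and $(n+1)^2/n^2\to1$, the limit holds along all $T$. Now set $T=\log R$.
\end{proof}

\subsection{Higher moment bounds}
Here we use one further result, due to Gass and Stecconi \cite[Theorem~1.2]{gs}. It states that if a $C^{p+1}$ Gaussian field has a non-degenerate $p$-jet at each point, then its number of critical points in a compact set has a finite $p$-th moment.

\begin{proof}[Proof of Theorem~\ref{t:moments}]
Fix a stratum $S$ and $i\in\Z^d$. Let $a_t=\int_{S\cap Q_i}w_t(x)\,dx$, and let $N$ be the number of critical points of $f|_S$ in $Q_i$, with $N=1$ if $S$ is a vertex. By \cite{gs}, \eqref{e:nd} and stationarity, each moment of $N$ is bounded uniformly in $S$ and $i$.

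Given $B_t$, $\nabla_Sf(x)$ and $\nabla^2_Sf(x)$, the Gaussian variable $f(x)$ has variance at least $c(1-t)$, by \eqref{e:nd}. Hence
\[
w_t(x)\leq C(1-t)^{-1/2}\,\E\big[\Delta_xf\,\delta(\nabla_Sf(x))\mid B_t\big],
\]
and \eqref{e:kr} gives $a_t\leq C(1-t)^{-1/2}\E[N\mid B_t]$. On the other hand $\E[a_t]\leq C$ by Lemma~\ref{l:delta}. By the Cauchy-Schwarz inequality,
\[
\E[a_t^{2n}]\leq\E[a_t]^{1/2}\,\E[a_t^{4n-1}]^{1/2}\leq C(1-t)^{-n+1/4}.
\]
Inserting this into \eqref{e:schur} and using Minkowski's inequality, we obtain
\[
\|\Gamma_R\|_n\leq C\int_0^1(1-t)^{-1+1/(4n)}\,dt<\infty,
\]
uniformly in $R$. The Burkholder-Davis-Gundy inequality $\E[\widetilde\Phi_R^{2n}]\leq C\,\E[\Gamma_R^n]$ completes the proof.
\end{proof}

\end{document}
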